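\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\def\Var{{\rm Var}}
\def\Ent{{\rm Ent}}
\def\cut{{\rm cut}}
\def\supp{{\rm supp}}
\def\dist{{\rm dist}}
\def\E{\mathbb E}
\def\cE{{\cal E}}
\def\cD{{\cal D}}
\def\cQ{{\cal Q}}
\def\cG{{\cal G}}
\def\eps{\epsilon}
\def\zero{{\bf 0}}
\def\trel{t_{\rm rel}}
\def\tmix{t_{\rm mix}}
\def\tls{t_{\rm LS}}
\def\tad{t_{\rm ad}}

\begin{document}

\title{Convergence to Equilibrium at Fixed Noise\\
in Local Potential Games and Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a potential game on a network, noisy best response eventually selects the
profile of highest potential. When the noise vanishes and the population is
fixed, the waiting time is exponential in an energy barrier. The general
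estimates behind this fact lose a factor exponential in the number of players.

Here we keep the noise small but fixed. We allow any network and any number of
strategies, and we do not assume monotonicity. We bound the relaxation time by
the exponential of a tilted energy barrier, with a prefactor at most linear in
the number of players. If the payoffs may be slightly perturbed, the exponent
is of the right order. We also prove a dichotomy for hereditary classes of
bounded degree networks: all games with a robust potential maximizer satisfy a
uniform log-Sobolev inequality if and only if the class is hyperfinite. Finally,
we show that the convergence time is hard to approximate.
\end{abstract}

\section{Introduction}

The best available technology or convention may take a very long time to
displace an established rival. Which features of the network and of the
payoffs decide how long?

As an example, consider three incompatible technologies $0,1,2$. Two neighbors
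earn $a_s$ if both use technology $s$, and nothing if they use different ones,
with $a_0>a_1>a_2>0$. A population using technology $1$ is at a strict Nash
equilibrium, and so are many patchworks of $1$ and $2$. If players
occasionally make mistakes, according to the logit rule, then in the long run
nearly all of them use technology $0$.

For two technologies, Montanari and Saberi \cite{MS} showed that the waiting
time is $\exp\{2\beta\Gamma_*+o(\beta)\}$, where $1/\beta$ is the noise level
and $\Gamma_*$ is a tilted cutwidth of the network. They deduced a dichotomy
between low dimensional networks and expanders, and proposed to look for
algorithms that approximate the convergence time. Their theorem has two
limitations. First, $\beta$ tends to infinity while the number $n$ of players
is fixed. In a large population with a given error rate, a positive fraction of
the players is making a mistake at all times, and this limit does not describe
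it. Second, the proof uses submodularity and monotonicity. Both fail in the
example above, however the three technologies are ordered.

This paper removes both limitations. The central quantity is the \emph{tilted
barrier} $\Gamma_\theta$: the usual energy barrier, with an extra charge
$\theta$ for every player who moves. We show that the relaxation time is at
most $n\exp\{(\beta+O(1/\theta))\Gamma_\theta+O(1)\}$ as soon as $\beta\theta$
exceeds a constant that does not depend on $n$. For any fixed game with a
unique potential maximizer, this recovers the exact zero-noise exponent as
$\beta\to\infty$ and $\theta\to0$.

We then describe when convergence is fast. For a given game, the worst
convergence time under small changes of the payoffs is exponential in the size
of the coalitions needed to upset the bad equilibria. For a class of networks,
all games with a robust maximizer converge in bounded time exactly when the
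networks can be cut into bounded pieces by deleting a small fraction of the
edges. Planar graphs of bounded degree are an example. The answer to the
algorithmic question is negative. With four strategies it is NP-hard to tell a
bounded relaxation time from an exponential one. Under the exponential time
hypothesis, $\Gamma_*$ itself cannot be approximated within an almost
polynomial factor.

The main difficulty is entropy. A path to equilibrium that corrects scattered
mistakes all over the network is shared by exponentially many initial states.
We cut paths into short moves and reorder these, so that the players who have
moved always lie in a connected set whose size is proportional to the energy
already released. This energy then pays for the entropy. The log-Sobolev
inequality needs a second argument, which bounds the cost of erasing a cluster
of mistakes by a local term plus half of the same cost.

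All results require $\beta$ to exceed a constant, and they concern reversible
dynamics only. They do not cover the mistakes model of Ellison \cite{Ell}.

\vspace{0.4cm}
{\noindent\bf Related work}
\vspace{0.2cm}

\noindent
Logit dynamics was introduced by Blume \cite{Blu}. The barrier formula for
general energies is due to Holley and Stroock \cite{HS}, see also \cite{Haj}.
Its prefactor is in general exponential in $n$. Auletta et al.\ \cite{AFPPP}
give bounds of this kind for potential games. Temme \cite{Tem} obtains a
polynomial prefactor for stabilizer Hamiltonians, in terms of a generalized
barrier. For two strategies, adoption times that do not depend on $n$ appear in
\cite{You,ABPY}. Hutchcroft, Rospuskova and Tamuz \cite{HRT} show that
hyperfiniteness characterizes the networks on which players can locally reach
agreement with most neighbors. Their question is agreement, while ours is the
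selection of a particular equilibrium.

On lattices and regular trees, fast mixing of the Ising model in a field at
fixed low temperature is classical \cite{MO,MSW}, and in two dimensions
monotonicity is not needed \cite{MOS}. The closest recent work is by Yin and
Khemani \cite{YK}. They derive fast mixing from a decay of correlations
property, which they verify from a Peierls condition for frustrated
perturbations of the lattice Ising model. Thus fast mixing without monotonicity
is not new on lattices. To our knowledge, the barrier bound for general games
and the characterization of the fast classes of networks are new.

We start from the polymer dynamics of Fern\'andez, Ferrari and Garcia
\cite{FFG} and Chen et al.\ \cite{CGG}. The latter paper, and the work of
Galanis and \v{S}tefankovi\v{c} \cite{GS}, treat single-site dynamics that is
confined to, or started in, the correct phase. Here the initial state is
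arbitrary. Other borrowed ideas are credited where they are used.

\section{Definitions}

The players are the vertices of a graph $G=(V,E)$, with $|V|=n$ and degrees at
most $d$, where $d\ge2$. Player $i$ chooses $x_i\in\{0,\dots,q-1\}$, where
$q\ge 2$. We set $\kappa=\log(qd)$. The payoff of a player depends on her own
strategy and on those of her neighbors. We assume that the game has a potential
$-H$: when one player changes strategy, her gain equals the decrease of the
\emph{energy} $H$. Any sum of terms attached to the vertices and edges of $G$
is the energy of such a game.

Two sets of vertices are \emph{separated} if they are disjoint and no edge
joins them. The change in energy caused by updates in a set $S$ depends only on
the strategies in $S$ and next to $S$. Hence updates in separated sets commute,
and their effects on $H$ add up.

We write $\supp(x)=\{i:x_i\ne0\}$ and $|x|=|\supp(x)|$, and we let $|x-y|$ be
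the Hamming distance. The profile $x\setminus S$ is obtained from $x$ by setting
the players in $S$ to $0$. We normalize $H(\zero)=0$. The game is
\emph{$b$-bounded} if one update changes $H$ by at most $b$. It is
\emph{$\rho$-dominant} if it satisfies the Peierls condition
\[
H(x)\ge\rho\,|x|\qquad\text{for all }x .
\]
If both hold then $\rho\le b$. The example in the introduction is
$(a_0-a_1)/2$-dominant on every graph without isolated vertices. Moreover,
every game is close to a dominant one: relabel the strategies so that $\zero$
minimizes $H$, and add $\rho|x|$ to the energy.

Under \emph{logit} (or Glauber) dynamics $X_t$, each player resamples her
strategy at rate one from its conditional law under
$\mu(x)\propto e^{-\beta H(x)}$. The Dirichlet form is
$\cE(f)=\sum_i\mu[\Var_i f]$, where $\Var_i$ is the variance given the other
players. The \emph{relaxation time} and the \emph{log-Sobolev time} are the
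smallest constants such that, for all $f$,
\[
\Var_\mu(f)\le\trel\,\cE(f),\qquad \Ent_\mu(f^2)\le\tls\,\cE(f).
\]
Let $\nu_t$ be the law of $X_t$, let $D$ denote relative entropy, and let
$\tmix$ be the total variation mixing time. We use the standard facts \cite{DS}
\begin{equation}\label{eq:standard}
\trel\log2\le\tmix\le\trel\log\frac4{\mu_{\min}},\qquad
\frac{\rm d}{{\rm d}t}D(\nu_t\|\mu)\le-4\,\cE\big(\sqrt{\nu_t/\mu}\big).
\end{equation}
In a $b$-bounded game $\log(1/\mu_{\min})\le(\beta b+\kappa)n$. The
\emph{adoption time} $\tad$ is the least $t$ such that $\E|X_s|\le n/4$ for all
$s\ge t$ and all initial states.

The letter $C$ denotes absolute constants that may change from line to line.
The absolute constant $C_0$ in the hypotheses is chosen last, and sufficiently
large. No $C$ depends on it.

\section{Main results}

Consider a path $x^0,x^1,\dots,x^T$, $T\ge1$, in which each step changes one
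player. Let $D_t$ be the set of players changed in the first $t$ steps, and for
$\theta>0$ let
\[
h(t)=H(x^t)-H(x^0)+\theta|D_t| .
\]
The path is a \emph{$\theta$-descent} from $x^0$ if $h(T)\le0$. Its
\emph{height} is $\max_{0\le t\le T}h(t)$. The \emph{tilted barrier} is
\[
\Gamma_\theta=\max_{x\ne\zero}\ \min\{\text{height of a $\theta$-descent from }x\}.
\]
We define $\Gamma^\circ_\theta\ge\Gamma_\theta$ in the same way, using only
descents that change no player outside $\supp(x)$. Both are finite if and only
if the game is $\theta$-dominant. Indeed, under dominance, erasing $\supp(x)$
is a descent. Conversely, successive descents must end at $\zero$, and they
release energy at least $\theta|x|$.

\begin{thm}\label{thm:barrier}
For every potential game on $G$ and every $\theta$ with
$\beta\theta\ge C_0\kappa$,
\[
\trel\le n\,\exp\big\{\beta\Gamma_\theta+C\kappa\,(1+\Gamma_\theta/\theta)\big\}.
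\]
The same bound holds without the factor $n$ if $\Gamma_\theta$ is replaced by
$\Gamma^\circ_\theta$.
\end{thm}

For a fixed game with unique minimizer $\zero$, the tilted barrier decreases to
the classical barrier $\Gamma$ as $\theta\downarrow0$, and
$\trel=e^{\beta\Gamma+o(\beta)}$ by \cite{HS}. So the coefficient of
$\beta\Gamma_\theta$ is optimal.

The theorem also shows that tilted cutwidth controls all dominant games. Recall
from \cite{MS} that, for a graph $F$ and fields $h_i\ge0$,
\[
\Gamma(F;h)=\min\max_{t\ge0}\Big[\cut(S_t,V(F)\setminus S_t)-\sum_{i\in S_t}h_i\Big],
\qquad \Gamma_*(G;h)=\max_F\Gamma(F;h^F).
\]
Here the minimum is over orderings of $V(F)$, with initial segments $S_t$. The
last maximum is over induced subgraphs, and $h_i^F$ is $h_i$ plus the number of
neighbors of $i$ outside $F$. In a $\rho$-dominant, $b$-bounded game, every
$S\subseteq\supp(x)$ satisfies
\begin{equation}\label{eq:erase}
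H(x\setminus S)-H(x)\le2b\,\cut(S,\supp(x)\setminus S)-\rho|S| .
\end{equation}
To see this, let $S'$ be the set of vertices of $S$ with a neighbor in
$\supp(x)\setminus S$. Erasing $S'$ costs at most $b|S'|$. The rest of $S$ is
then separated from the remaining support, so erasing it releases at least
$\rho(|S|-|S'|)$. From (\ref{eq:erase}) we get
\[
\Gamma^\circ_{\rho/2}\le2b\,\max_F\Gamma(F;\rho/4b).
\]

Next we give a two-sided estimate. Let $K_\theta$ be the least $k$ such that
for every $x\ne\zero$ there is a $y$ with $1\le|x-y|\le k$ and
$H(y)\le H(x)-\theta|x-y|$. In words, every wrong profile is upset by a
coalition of at most $K_\theta$ players that raises the potential by $\theta$
per member. This is comparable to the tilted barrier: clearly
$\Gamma_\theta\le(b+\theta)K_\theta$, and Lemma \ref{lem:move} below gives
$K_{\theta/2}\le1+2\Gamma_\theta/\theta$. Let $\trel(\theta)$ be the supremum
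of the relaxation times of the energies $H(x)+\sum_iu_i(x_i)$ with
$0\le u_i\le\theta$.

\begin{thm}\label{thm:robust}
Let the game be $\rho$-dominant and $b$-bounded. If $0<\eps<\theta\le\rho-\eps$
and $\beta\eps\ge C_0\kappa$, then
\[
\frac1n\exp\Big\{\frac{\beta\eps}{4d}\,(K_{\theta-\eps}-1)\Big\}
\le\trel(\theta)\le n\,\exp\{5\beta b\,K_{\theta+\eps}\}.
\]
\end{thm}

By (\ref{eq:standard}), Theorems \ref{thm:barrier} and \ref{thm:robust} also
bound $\tmix$, up to a further factor $O(\beta bn)$.

\subsection{Relation to graph expansion}

We call $G$ \emph{$(\eps,k)$-hyperfinite} if every $S\subseteq V$ can be
partitioned into pieces of size at most $k$, with at most $\eps|S|$ edges
between different pieces. A class of graphs is \emph{hyperfinite} if for every
$\eps>0$ there is a $k$ that works for all its members, cf.\ \cite{Ele}.
Examples are the finite-range networks in fixed dimension of \cite{MS}, and the
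bounded degree graphs that exclude a fixed minor \cite{AST}. The latter include
trees and planar graphs, which may have exponential volume growth.

\begin{thm}\label{thm:lsi}
Let the game be $\rho$-dominant and $b$-bounded, and let $G$ be
$(\rho/16b,k)$-hyperfinite. If $\beta\rho\ge C_0\kappa$, then
$\tls\le e^{2\beta bk}$. Consequently $\tmix\le Ce^{2\beta bk}\log(\beta bn)$,
and from every initial state
\[
\frac1n\,\E|X_t|\le e^{-\beta\rho/2}+2\beta b\,e^{-4t/\tls}.
\]
\end{thm}

No larger family of networks has this property.

\begin{thm}\label{thm:dichotomy}
Let $\cG$ be a class of graphs of degree at most $d$, closed under induced
subgraphs. The following are equivalent.
\begin{enumerate}
\item[(a)] $\cG$ is hyperfinite.
\item[(b)] For all $q,\rho,b$ and all $\beta\ge C_0\kappa/\rho$, the time $\tls$
is bounded over all $\rho$-dominant, $b$-bounded games with $q$ strategies on
graphs in $\cG$.
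\item[(c)] The same holds for $\tad$.
\end{enumerate}
If they fail, then (b) and (c) fail for a two-strategy coordination game.
\end{thm}

\subsection{Approximating the convergence time}

For a particular game, the convergence time cannot be estimated efficiently,
even very roughly.

\begin{thm}\label{thm:hard}
(a) There are constants $d,b,\beta,T$ for which it is NP-hard to distinguish
$\trel\le T$ from $\trel\ge e^n$, given a $\frac12$-dominant, $b$-bounded game
with four strategies on a graph of degree at most $d$.

(b) Assume the exponential time hypothesis. There is a $c>0$ such that no
polynomial time algorithm approximates $\Gamma_*(G;h)$ within a factor
$n^{1/(\log\log n)^c}$ for all graphs $G$ and integer fields $h_i\ge0$.
\end{thm}

The proof is in Appendix \ref{app:hard}. The graphs used for (b) have unbounded
degree.

\subsection{Games without a dominant profile}

A version of Theorem \ref{thm:barrier} holds for arbitrary energies, including
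those with many ground states. Call a profile \emph{$(\theta,\Gamma)$-stable}
if no $\theta$-descent of height at most $\Gamma$ starts from it. Up to small
clusters of mistakes, these are the only profiles that can hold the dynamics.

\begin{thm}\label{thm:general}
Consider any potential game and any initial state. Let $\Gamma\ge0$ and
$\beta\theta\ge C_0\kappa$, and let $t$ be uniform in $[0,T]$, where
\[
T\ge n\log(1/\mu_{\min})\,\exp\{\beta\Gamma+C\kappa(1+\Gamma/\theta)\}.
\]
With probability at least $1-1/n$, the profile $X_t$ differs from some
$(\theta,\Gamma)$-stable profile on a set whose components have size less than
$8\log(2n)/(\beta\theta)$.
\end{thm}

\section{Proofs}

We use one counting estimate throughout. At most $(ed)^m$ connected sets of
size $m$ contain a given vertex $v$ \cite{BCKL}. Hence
\begin{equation}\label{eq:count}
\#\{(S,\sigma):\ S\ni v\text{ connected},\ |S|=m,\
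\sigma\in\{0,\dots,q-1\}^S\}\le e^{2\kappa m}.
\end{equation}
It is convenient to replace $\cE$ by
\[
\cD(f)=\sum_{\{x,y\}:\,|x-y|=1}\min(\mu(x),\mu(y))\,(f(x)-f(y))^2 .
\]
We have $\cE\le\cD\le2q\,\cE$. The first inequality holds term by term. For the
second, compare $f(x)$ and $f(y)$ with the conditional mean of $f$ given the
coordinates on which $x$ and $y$ agree.

\subsection{Theorems \ref{thm:barrier} and \ref{thm:general}}

A \emph{polymer} is a nonzero profile $\gamma$ with connected support. We also
write $\gamma$ for this support. Every profile $x$ decomposes uniquely into
separated polymers, and we write $\gamma\in x$ if $\gamma$ is one of them. In
that case
\[
\mu(x)=w(\gamma)\,\mu(x\setminus\gamma),\qquad w(\gamma)\equiv e^{-\beta H(\gamma)},
\]
and we set $\nabla_\gamma f(x)=f(x)-f(x\setminus\gamma)$. If the game is
$\rho$-dominant and $\beta\rho\ge C_0\kappa$, then (\ref{eq:count}) gives
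\begin{equation}\label{eq:sum}
\sum_{\gamma\ni v}e^{10\kappa|\gamma|}\,w(\gamma)^{1/2}\le1\qquad\text{for all }v\in V .
\end{equation}
The next lemma, proved in Appendix \ref{app:polymer}, says that the dynamics
would be fast if it could erase whole polymers.

\begin{lemma}\label{lem:polymer}
Let the game be $\rho$-dominant, with $\beta\rho\ge C_0\kappa$. Then
$\mu(x_i=0\text{ for all }i\in A)\ge2^{-|A|}$ for every $A\subseteq V$, and
\begin{equation}\label{eq:polyPI}
\Var_\mu(f)\le2\sum_x\mu(x)\sum_{\gamma\in x}(\nabla_\gamma f(x))^2 .
\end{equation}
If the game is also $b$-bounded, then
\begin{equation}\label{eq:polyLSI}
\Ent_\mu(f^2)\le8\beta b\,\cQ(f),\qquad
\cQ(f)\equiv\sum_x\mu(x)\sum_{\gamma\in x}|\gamma|\,(\nabla_\gamma f(x))^2 .
\end{equation}
\end{lemma}

The following three lemmas do not assume dominance. Fix $\Gamma\ge0$ and
$\theta>0$, and set $\ell=1+2\Gamma/\theta$. A \emph{move} from $x$ to $y$
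consists of a connected set $M$ with $1\le|M|\le\ell$ and a self-avoiding path
from $x$ to $y$. The path must change only players in $M$ and stay at energy at
most $H(x)+\Gamma$, and we require
\[
H(x)-H(y)\ge\theta|M|/2 .
\]

\begin{lemma}\label{lem:move}
If there is a $\theta$-descent of height at most $\Gamma$ from $x$, then there
is a move from $x$ whose set $M$ contains only players changed by the descent.
\end{lemma}

\begin{proof}
For a component $K$ of $D_t$, let $x^{t,K}$ equal $x^t$ on $K$ and $x$
elsewhere, and put $\phi_t(K)=H(x^{t,K})-H(x)+\theta|K|/2$. By additivity,
\[
\sum_K\phi_t(K)=h(t)-\theta|D_t|/2\le\Gamma-\theta|D_t|/2 .
\]
The sum is negative at the end of the descent. Let $s\ge1$ be the first time at
which some component $M$ of $D_s$ has $\phi_s(M)\le0$. For $t<s$ all terms of
the sum are positive. So $|D_{s-1}|\le2\Gamma/\theta$, and $|M|\le\ell$.

Among the first $s$ steps, keep only those in $M$. For $t<s$ the set
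$M\cap D_t$ is a union of components of $D_t$. The energy of the new path
therefore exceeds $H(x)$ by at most $\sum_{K\subseteq M}\phi_t(K)\le\Gamma$. At
time $s$ it is at most $H(x)-\theta|M|/2$. Erasing loops gives the move.
\end{proof}

A \emph{schedule} from $x$ is a sequence of moves
$x=y^0\to y^1\to\dots\to y^r$, with sets $M_1,\dots,M_r$. Its \emph{footprint}
is $M_1\cup\dots\cup M_r$. Its \emph{gain} after $j$ moves is
\[
g_j=\frac2\theta\big(H(y^0)-H(y^j)\big)\ge|M_1|+\dots+|M_j|\ge j .
\]
The schedule is \emph{$s$-compact} if, for every $j\ge1$, the set
$M_1\cup\dots\cup M_j$ lies in a connected set of size at most $6g_{j-1}+s$.
Consecutive moves with separated sets can be exchanged. This changes neither
their gains nor the endpoint of the schedule.

\begin{lemma}\label{lem:order}
(a) A schedule with connected footprint can be reordered so that, for every
$j$, the set $M_1\cup\dots\cup M_j$ lies in a connected set of size at most
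$2g_{j-1}+\ell$.

(b) Suppose a schedule has total gain $g>0$, and its footprint lies in a
connected set $R$. Then the same holds with the bound
$(2+2|R|/g)\,g_{j-1}+\ell$.
\end{lemma}

\begin{proof}
(a) We use induction on the number $r$ of moves and treat the heaviest part
first, as in \cite{SU}. The case $r=1$ is clear. Otherwise let $K_1,\dots,K_p$
be the components of $M_1\cup\dots\cup M_{r-1}$. Each of them meets $M_r$ or is
adjacent to it. Let $a_i\ge|K_i|$ be the total gain of the moves in $K_i$, and
number the components so that $a_1\ge\dots\ge a_p$. Perform the moves of
$K_1,\dots,K_p$ in turn, each group in the order given by induction, and then
the last move.

Within $K_1$ the claim holds by induction. Within $K_i$, $i\ge2$, use the
connected set $K_1\cup\dots\cup K_i\cup M_r$. Its size is at most
\[
a_1+\dots+a_i+\ell\le2(a_1+\dots+a_{i-1})+\ell .
\]
For the last move use the whole footprint, whose size is at most
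$g_{r-1}+\ell$.

(b) Now let $K_1,\dots,K_p$ be the components of the footprint, with gains
$a_i$. Order the moves in each by (a), and let $v_i$ be a vertex in the set of
the first move of $K_i$. Take a closed walk of length at most $2|R|$ that
visits all of $R$, and mark one visit to each $v_i$. Number the components in
the cyclic order of the marks, and let $\lambda_i$ be the number of steps from
the $i$-th mark to the next. The numbers $2|R|a_i/g-\lambda_i$ have a
nonnegative sum. If we restart the numbering just after a minimum of their
partial sums, we get
\[
\lambda_1+\dots+\lambda_i\le\frac{2|R|}g\,(a_1+\dots+a_i)\qquad\text{for all }i .
\]
Perform the components in this order. Within $K_i$, take the union of the walk
from $v_1$ to $v_i$, the sets $K_1,\dots,K_{i-1}$, and the set given by (a).
The last set contains $v_i$, so the union is connected. Its size is at most
$\sum_{i'<i}(\lambda_{i'}+a_{i'})+2a+\ell$, where $a$ is the gain already made
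in $K_i$. This proves the claim.
\end{proof}

\begin{lemma}\label{lem:congestion}
Let $\beta\theta\ge C_0\kappa$. For each $x$ let ${\cal S}(x)$ be a family of
$s$-compact schedules from $x$, such that every vertex lies in at most $N$ of
their footprints. Then
\[
\sum_x\mu(x)\sum_{\pi\in{\cal S}(x)}\big(f(x)-f({\rm end}(\pi))\big)^2
\le N\,e^{\beta\Gamma+C\kappa(s+\ell)}\,\cD(f).
\]
\end{lemma}

\begin{proof}
A move has at most $q^\ell$ steps. By Cauchy--Schwarz,
\[
\big(f(x)-f({\rm end}(\pi))\big)^2\le q^\ell\sum_{j\ge1}2^j
\sum_{\{y,z\}\text{ a step of move }j}(f(y)-f(z))^2 .
\]
Fix a pair $\{y,z\}$ that differs at the vertex $v$, and an integer $m\ge0$.
Consider the triples $(x,\pi,j)$ that use this pair and have
$\lfloor g_{j-1}\rfloor=m$. For each of them $j\le m+1$, and
\[
\mu(x)\le e^{-\beta\theta m/2}\,\mu(y^{j-1})
\le e^{\beta\Gamma-\beta\theta m/2}\min(\mu(y),\mu(z)).
\]
By compactness, $x$ agrees with $y$ outside a connected set that contains $v$
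and has size at most $6(m+1)+s$. By (\ref{eq:count}) there are at most
$2e^{2\kappa(6m+6+s)}$ such $x$, and each has at most $N$ such $\pi$. So the
coefficient of $\min(\mu(y),\mu(z))(f(y)-f(z))^2$ is at most
\[
Nq^\ell e^{\beta\Gamma}\sum_{m\ge0}2^{m+3}\,e^{2\kappa(6m+6+s)-\beta\theta m/2}
\le Ne^{\beta\Gamma+C\kappa(s+\ell)} .\qedhere
\]
\end{proof}

\begin{proof}(Theorem \ref{thm:barrier}).
We may assume that the game is $\theta$-dominant, so (\ref{eq:sum}) and
(\ref{eq:polyPI}) hold. Take $\Gamma=\Gamma_\theta$. By Lemma \ref{lem:move},
every profile has a schedule that ends at $\zero$.

Fix $x$ and $\gamma\in x$, and let $x'=x\setminus\gamma$. The moves that erase
$\gamma$ may run into other polymers, so we lead $x$ and $x'$ to a common
profile. Take a schedule to $\zero$ from each of them. Let $R$ be the component
containing $\gamma$ of the union of the two footprints. Keeping only the moves
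inside $R$, we obtain schedules from $x$ and from $x'$ to the same profile
$z=x\setminus R$. Their total gains $g$ and $g'$ satisfy
\[
|R|\le g+g',\qquad g=g'+2H(\gamma)/\theta .
\]
Thus $|R|\le2g$ and $|R|\le2g'+2H(\gamma)/\theta$. By Lemma
\ref{lem:order}(b), the first schedule can be made $\ell$-compact. The second
is empty or can be made $(\ell+4H(\gamma)/\theta)$-compact.

Since $\mu(x)=w(\gamma)\mu(x')$,
\[
\mu(x)(\nabla_\gamma f(x))^2\le2\mu(x)(f(x)-f(z))^2+2w(\gamma)\mu(x')(f(x')-f(z))^2 .
\]
Sum over $x$ and $\gamma\in x$. Apply Lemma \ref{lem:congestion} to the first
terms with $N=n$. Apply it to the second terms with $N=1$, separately for each
$\gamma$. By (\ref{eq:polyPI}),
\[
\Var_\mu(f)\le4e^{\beta\Gamma+C\kappa\ell}
\Big(n+\sum_\gamma w(\gamma)e^{C\kappa H(\gamma)/\theta}\Big)\cD(f).
\]
Each term of the last sum is at most $w(\gamma)^{1/2}$, so the sum is at most
$n$ by (\ref{eq:sum}). Since $\cD\le2q\,\cE$, the first claim follows.

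For the second claim take $\Gamma=\Gamma^\circ_\theta$. By Lemma
\ref{lem:move}, each polymer $\gamma$ has a schedule to $\zero$ whose footprint
is its support. It can be made $\ell$-compact by Lemma \ref{lem:order}(a). The
same moves lead from $x$ to $x\setminus\gamma$ whenever $\gamma\in x$. The
polymers of $x$ are disjoint, so Lemma \ref{lem:congestion} bounds the right
side of (\ref{eq:polyPI}) with $N=1$.
\end{proof}

\begin{proof}(Theorem \ref{thm:general}).
By Lemma \ref{lem:move}, we can fix for each $x$ a schedule that ends at a
$(\theta,\Gamma)$-stable profile. Call $x$ \emph{bad} if the footprint has a
component of size at least $L=8\log(2n)/(\beta\theta)$. For bad $x$, perform
only the moves in one such component, and call the result $\Psi(x)$. By
(\ref{eq:count}), every $z$ satisfies
\[
\sum_{x:\Psi(x)=z}\mu(x)\le n\sum_{m\ge L}e^{2\kappa m-\beta\theta m/2}\,\mu(z)
\le ne^{-\beta\theta L/4}\mu(z)=\frac{\mu(z)}{4n}.
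\]
Let $f=\sqrt{\nu_t/\mu}$, and use
$f(x)^2\le2(f(x)-f(\Psi(x)))^2+2f(\Psi(x))^2$. Lemmas \ref{lem:order}(a) and
\ref{lem:congestion} give
\[
\nu_t(\text{bad})\le e^{\beta\Gamma+C\kappa\ell}\,\cE(f)+\frac1{2n}.
\]
As in \cite{LMRRW}, we now average over time. By (\ref{eq:standard}), the
average of $\cE(f)$ over $[0,T]$ is at most $\log(1/\mu_{\min})/(4T)$, and the
theorem follows.
\end{proof}

\subsection{Theorem \ref{thm:robust}}

The lower bounds come from a Peierls argument around a wrong profile.

\begin{lemma}\label{lem:trap}
Let $s\ge0$ be an integer and $\beta\eps\ge C_0\kappa$. Suppose that
$H(y)\ge H(x^*)+\eps|y-x^*|$ whenever $|y-x^*|\le ds+1$. Let $\Omega$ be the
set of $y$ such that all components of $\{i:y_i\ne x_i^*\}$ have size at most
$s$. Then, for every $v$,
\[
\mu(y_v\ne x_v^*\mid\Omega)\le\frac14,\qquad
\sum_{(y,z)}\mu(z)\le e^{-\beta\eps(s+1)/2}\mu(\Omega),
\]
where the sum is over the pairs $y\in\Omega$, $z\notin\Omega$ that differ only
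at $v$.
\end{lemma}

\begin{proof}
In such a pair $y_v=x_v^*$, so $z$ determines $y$. The component $K\ni v$ of the
set where $z$ differs from $x^*$ satisfies $s<|K|\le ds+1$. Resetting $K$ to
$x^*$ gives a profile in $\Omega$, and multiplies the weight by at least
$e^{\beta\eps|K|}$. By (\ref{eq:count}), the sum is at most
$\mu(\Omega)\sum_{m>s}e^{(2\kappa-\beta\eps)m}$, which gives the second bound.
The same resetting, applied to $y\in\Omega$, bounds the conditional probability
by $\sum_{m\ge1}e^{(2\kappa-\beta\eps)m}$.
\end{proof}

\begin{proof}(Theorem \ref{thm:robust}).
A coalition that gains $\theta+\eps$ per member under $H$ gains at least $\eps$
per member under any of the perturbed energies. Let its members move one at a
time. This shows that the perturbed game has
$\Gamma_\eps\le(b+\theta+\eps)K_{\theta+\eps}\le2bK_{\theta+\eps}$. Theorem
\ref{thm:barrier}, together with $C\kappa\le\beta\eps\le\beta b$, gives the
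upper bound.

For the lower bound let $k=K_{\theta-\eps}-1$. Since $\cE\le n\Var_\mu$, we may
assume $k\ge1$. There is then an $x^*\ne\zero$ such that
$H(y)>H(x^*)-(\theta-\eps)|y-x^*|$ whenever $1\le|y-x^*|\le k$. By dominance,
every polymer of $x^*$ has size greater than $k$.

Let $\mu'$ be the Gibbs measure of $H'(y)=H(y)+\theta|y-x^*|$. Up to an
additive constant, $H'$ is $\eps$-dominant. It satisfies the hypothesis of
Lemma \ref{lem:trap} with $s=\lfloor(k-1)/d\rfloor$, and $k/d\le s+1\le k$. So
the Dirichlet form of the indicator of $\Omega$ is at most
$ne^{-\beta\eps(s+1)/2}\mu'(\Omega)$.

Choose a connected set $A\subseteq\supp(x^*)$ of size $s+1$. A profile that
vanishes on $A$ is not in $\Omega$. Hence $\mu'(\Omega^c)\ge2^{-s-1}$ by Lemma
\ref{lem:polymer}. The relaxation time of $H'$ is therefore at least
\[
n^{-1}2^{-s-1}e^{\beta\eps(s+1)/2}\ge n^{-1}e^{\beta\eps k/4d}.\qedhere
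\]
\end{proof}

\subsection{Theorems \ref{thm:lsi} and \ref{thm:dichotomy}}

On a hyperfinite graph, a polymer can be attacked at a positive fraction of its
vertices. The averaging that shows this is familiar from the analysis of local
search \cite{MR}. It cancels the weight $|\gamma|$ in (\ref{eq:polyLSI}).

\begin{proof}(Theorem \ref{thm:lsi}).
Partition each polymer $\gamma$ into connected pieces of size at most $k$, with
at most $\rho|\gamma|/16b$ edges between them. Call a piece $P$ \emph{good} if
$\cut(P,\gamma\setminus P)\le\rho|P|/4b$. The cuts of all pieces add up to at
most $\rho|\gamma|/8b$, so the good pieces cover at least half of $\gamma$. By
(\ref{eq:erase}), if $\gamma\in x$ and $P$ is good, then
\begin{equation}\label{eq:good}
\mu(x)\le e^{-\beta\rho|P|/2}\mu(x\setminus P).
\end{equation}
Erasing $P$ splits $\gamma$ into polymers $\eta_1,\dots,\eta_r$ adjacent to
$P$, with $r\le d|P|$. Let
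$z^j=x\setminus(P\cup\eta_1\cup\dots\cup\eta_{j-1})$. Then
\[
\nabla_\gamma f(x)=f(x)-f(x\setminus P)+\sum_{j=1}^r\nabla_{\eta_j}f(z^j).
\]
Using $|\gamma|\le2\sum_{P\text{ good}}|P|$ and Cauchy--Schwarz, we get
\begin{equation}\label{eq:self}
\cQ(f)\le\sum_x\mu(x)\sum_{\gamma\in x}\ \sum_{P\text{ good}}2|P|(d|P|+1)
\Big[(f(x)-f(x\setminus P))^2+\sum_j(\nabla_{\eta_j}f(z^j))^2\Big].
\end{equation}

Consider the second part of the bracket. Fix $z$ and $\eta\in z$, and collect
the terms with $(z^j,\eta_j)=(z,\eta)$. Such a term is determined by the
connected set $P$ adjacent to $\eta$, the values of $x$ on $P$, and the family
$\{\eta_1,\dots,\eta_{j-1}\}$ of polymers adjacent to $P$. By (\ref{eq:good}),
\[
\mu(x)\le e^{-\beta\rho|P|/2}\mu(z)\prod_{i<j}w(\eta_i).
\]
The sum of this product over all families is at most
$\exp\{d|P|\max_v\sum_{\eta'\ni v}w(\eta')\}$, which is at most $e^{|P|}$ by
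(\ref{eq:sum}). So the coefficient of $\mu(z)(\nabla_\eta f(z))^2$ is at most
\[
d|\eta|\sum_{m\ge1}2m(dm+1)\,e^{(2\kappa+1-\beta\rho/2)m}\le|\eta|/2 .
\]
The second part of (\ref{eq:self}) is therefore at most $\cQ(f)/2$.

For the first part, erase $P$ one vertex at a time. This takes at most $k$
steps, through profiles of weight at least $e^{-\beta bk}\mu(x)$. By
(\ref{eq:count}), a given step is used by at most $2e^{2\kappa k}$ pairs
$(x,P)$. We conclude that
\[
\cQ(f)\le4k^2(dk+1)\,e^{(2\kappa+\beta b)k}\,\cD(f)+\tfrac12\cQ(f).
\]
Combine this with (\ref{eq:polyLSI}), $\cD\le2q\,\cE$ and
$\beta b\ge C_0\kappa$. The result is $\tls\le e^{2\beta bk}$.

By (\ref{eq:standard}), $D(\nu_t\|\mu)\le2\beta bn\,e^{-4t/\tls}$. Pinsker's
inequality gives the bound on $\tmix$. Finally, the entropy inequality gives
$\E|X_t|\le D(\nu_t\|\mu)+\log\mu(e^{|x|})$, and by (\ref{eq:sum})
\[
\log\mu(e^{|x|})\le\sum_\gamma w(\gamma)e^{|\gamma|}\le ne^{-\beta\rho/2}.\qedhere
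\]
\end{proof}

\begin{proof}(Theorem \ref{thm:dichotomy}).
Theorem \ref{thm:lsi} shows that (a) implies (b). The last paragraph of its
proof shows that (b) implies (c).

Suppose that (a) fails. Then there is an $\eps\in(0,1)$ such that, for every
$s\ge1$, some graph in $\cG$ is not $(2\eps,ds+1)$-hyperfinite. Take a set $S$
that witnesses this. As long as possible, remove from it a nonempty set $A$ of
size at most $ds+1$ that has at most $2\eps|A|$ edges to the remaining
vertices. This cannot exhaust $S$. What is left is a nonempty graph $F\in\cG$
in which $\cut(A,V(F)\setminus A)\ge2\eps|A|$ whenever $|A|\le ds+1$.

On $F$ consider the two-strategy coordination game with
\[
H(x)=\cut(\supp(x),V(F)\setminus\supp(x))+\eps|x| .
\]
It is $\eps$-dominant and $(d+1)$-bounded. Fix $\beta\ge C_0\kappa/\eps$. Then
Lemma \ref{lem:trap} applies to $x^*=(1,\dots,1)$.

Let $Y_t$ be the dynamics in which updates that would leave $\Omega$ are
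rejected, started from its stationary law $\mu(\cdot\mid\Omega)$. By Lemma
\ref{lem:trap}, rejections at a given vertex occur at mean rate at most
$r=e^{-\beta\eps(s+1)/2}$. Run $X_t$ from $X_0=Y_0$ with the same clocks and
the same randomness. The first disagreement at a vertex requires either a
rejection there, or an update there while a neighbor disagrees. Let $u(t)$ be
the maximum over vertices of the probability of a disagreement by time $t$.
Then $u(t)\le rt+d\int_0^tu$, and so $u(t)\le rte^{dt}$. It follows that
\[
\E|X_t|\ge\big(\tfrac34-rte^{dt}\big)|V(F)| .
\]
Since $r\to0$ as $s\to\infty$, the adoption time is unbounded and (c) fails.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:polymer}}\label{app:polymer}

Let $\bar\gamma$ be the support of $\gamma$ together with its neighbors, so that
$|\bar\gamma|\le(d+1)|\gamma|$. For $U\subseteq V$, let $\mu_U$ be $\mu$
conditioned on $\supp(x)\subseteq U$, and let
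$Z_U=\sum_{\supp(x)\subseteq U}e^{-\beta H(x)}$. Fix $v\in U$. Under $\mu_U$,
either $x_v=0$, or $v$ lies in a polymer $\gamma\subseteq U$ of $x$. These
cases have probabilities
\begin{equation}\label{eq:p}
p_0=Z_{U-v}/Z_U,\qquad p_\gamma=w(\gamma)Z_{U\setminus\bar\gamma}/Z_U .
\end{equation}
The rest of the profile then has law $\mu_{U-v}$ or
$\mu_{U\setminus\bar\gamma}$, respectively. Since $p_\gamma\le w(\gamma)$,
(\ref{eq:sum}) gives $p_0\ge1-1/(2d+2)\ge e^{-1/(d+1)}$. Removing vertices one
at a time, we obtain the first claim of the lemma, and also
$p_\gamma\ge w(\gamma)e^{-|\gamma|}$.

\medskip\noindent\emph{Proof of (\ref{eq:polyPI}).}
This is the contraction argument of \cite{FFG,CGG}. Let each polymer of $x$ be
erased at rate $1$, and let each polymer $\eta$ separated from $\supp(x)$ be
added at rate $w(\eta)$. The generator $L$ is reversible for $\mu$, and its
Dirichlet form is the double sum in (\ref{eq:polyPI}).

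Let $L\psi=-\lambda\psi$ with $\psi$ nonconstant. Normalize $\psi$ so that
$|\nabla_\eta\psi(y)|\le|\eta|$ for all $\eta\in y$, and
$\nabla_\gamma\psi(x)=|\gamma|$ for some $\gamma\in x$. Consider
$L\psi(x)-L\psi(x\setminus\gamma)=-\lambda|\gamma|$. By maximality, a transition
that is available from both profiles contributes at most $0$. Erasing $\gamma$
contributes $-|\gamma|$. The remaining transitions add to $x\setminus\gamma$ a
polymer that meets $\bar\gamma$. By (\ref{eq:sum}) they contribute at most
\[
|\bar\gamma|\,\max_v\sum_{\eta\ni v}|\eta|\,w(\eta)\le|\gamma|/2 .
\]
Hence $\lambda\ge1/2$, which proves (\ref{eq:polyPI}).

\medskip\noindent\emph{Proof of (\ref{eq:polyLSI}).}
We use a martingale decomposition, in the spirit of Lu and Yau \cite{LY}. Write
$\|f\|_U=\mu_U(f^2)^{1/2}$, and let $f_\gamma(x)$ be the value of $f$ at $x$
with the polymer $\gamma$ added. For polymers $\eta$, and for
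$v\in\gamma\subseteq U$, define
\begin{gather*}
e_U(\eta)=\mu_U\big[1_{\eta\in x}(\nabla_\eta f)^2\big],\qquad
S(U,v)=\sum_\eta(2d)^{-\dist(v,\eta)}e_U(\eta),\\
a_\gamma=p_\gamma\big(\|f_\gamma\|_{U\setminus\bar\gamma}-\|f\|_{U-v}\big)^2,\qquad
A(U,v)=\sum_{\gamma\ni v}a_\gamma ,
\end{gather*}
where $\dist$ is the distance in $G$. We claim that
\begin{equation}\label{eq:AB}
A(U,v)\le4S(U,v),\qquad
\sum_{\gamma\ni v}|\gamma|\,a_\gamma\le2\sum_{\gamma\ni v}|\gamma|\,e_U(\gamma)+S(U,v).
\end{equation}

Let $g$ be the vector with entries $g_0=\|f\|_{U-v}$ and
$g_\gamma=\|f_\gamma\|_{U\setminus\bar\gamma}$. Its norm in $L^2(p)$ is
$\|f\|_U$. The triangle inequality, in $L^2(p)$ and in
$L^2(\mu_{U\setminus\bar\gamma})$, gives
\begin{equation}\label{eq:tri}
(\|f\|_U-\|f\|_{U-v})^2\le A(U,v),\qquad
p_\gamma\big(\|f_\gamma\|_{U\setminus\bar\gamma}-\|f\|_{U\setminus\bar\gamma}\big)^2\le e_U(\gamma).
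\end{equation}
We prove (\ref{eq:AB}) by induction on $|U|$. Pass from $U-v$ to
$U\setminus\bar\gamma$ by removing one vertex at a time, and let $U_u$ be the
set from which $u$ is removed. By (\ref{eq:tri}), Cauchy--Schwarz and the
induction hypothesis,
\[
a_\gamma\le2e_U(\gamma)+2p_\gamma|\bar\gamma|\sum_uA(U_u,u)
\le2e_U(\gamma)+8p_\gamma|\bar\gamma|\sum_uS(U_u,u).
\]
Since $U\setminus\bar\gamma\subseteq U_u\subseteq U$, we have
$Z_{U\setminus\bar\gamma}\le Z_{U_u}$ and $Z_{U_u}e_{U_u}(\eta)\le Z_Ue_U(\eta)$.
So $p_\gamma e_{U_u}(\eta)\le w(\gamma)e_U(\eta)$ by (\ref{eq:p}). Also
$\dist(u,v)\le|\gamma|$. Therefore
\[
a_\gamma\le2e_U(\gamma)+8|\bar\gamma|^2(2d)^{|\gamma|}w(\gamma)\,S(U,v).
\]
By (\ref{eq:sum}),
$\sum_{\gamma\ni v}8|\gamma||\bar\gamma|^2(2d)^{|\gamma|}w(\gamma)\le1$.
Moreover $\sum_{\gamma\ni v}e_U(\gamma)\le S(U,v)$. Summing over $\gamma$ proves
both parts of (\ref{eq:AB}).

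Rothaus' lemma \cite[Lemma 5.1.4]{BGL} states that
$\Ent((\phi+c)^2)\le\Ent(\phi^2)+2\E\phi^2$ for every constant $c$. Apply it
under $p$, with $\phi=g-g_0$ and $c=g_0$. Since
$p_\gamma\phi_\gamma^2\le\E\phi^2$, we have
$\Ent_p(\phi^2)\le\sum_\gamma p_\gamma\phi_\gamma^2\log(1/p_\gamma)$. Further,
$2+\log(1/p_\gamma)\le(\beta b+3)|\gamma|\le2\beta b|\gamma|$. Thus
\begin{equation}\label{eq:star}
\Ent_p(g^2)\le2\beta b\sum_{\gamma\ni v}|\gamma|\,a_\gamma .
\end{equation}

A second induction on $|U|$ now shows that, for all $f$,
\begin{equation}\label{eq:ind}
\Ent_{\mu_U}(f^2)\le2\beta b\sum_\eta c_U(\eta)\,e_U(\eta),\qquad
c_U(\eta)\equiv2|\eta|+\sum_{u\in U}(2d)^{-\dist(u,\eta)} .
\end{equation}
Indeed, by the chain rule,
\[
\Ent_{\mu_U}(f^2)=\Ent_p(g^2)+p_0\Ent_{\mu_{U-v}}(f^2)
+\sum_{\gamma\ni v}p_\gamma\Ent_{\mu_{U\setminus\bar\gamma}}(f_\gamma^2).
\]
By induction, the last two terms together are at most
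$2\beta b\sum_{\eta\not\ni v}c_{U-v}(\eta)e_U(\eta)$. Adding the bound on the
first term given by (\ref{eq:star}) and (\ref{eq:AB}) yields (\ref{eq:ind}).
Finally, at most $d^r|\eta|$ vertices are at distance $r$ from $\eta$. So
$c_V(\eta)\le4|\eta|$, and (\ref{eq:polyLSI}) follows. \hfill$\Box$

\section{Proof of Theorem \ref{thm:hard}}\label{app:hard}

\emph{Part (a).} We reduce from the gap version of $3$-coloring on bounded
degree graphs \cite{Pet,FHKS}. For some constant $\delta\in(0,1)$, it is NP-hard
to decide whether such a graph $F$ on $n$ vertices is $3$-colorable, or whether
at least $\delta n$ vertices must be deleted to make it so.

Let $\alpha=\delta/8$. Take a symmetric stochastic $n\times n$ matrix $P$ with
a bounded number of nonzero entries per row and second eigenvalue at most
$\alpha/2$. A power of the lazy walk on an explicit expander \cite{Alo} will
do. Then
\[
\partial(Z)\equiv\sum_{u\in Z,\,v\notin Z}P_{uv}\ge(1-\alpha/2)\,|Z|\,(n-|Z|)/n .
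\]
The strategies are $0$ and the three colors. With $Z=\{v:x_v=0\}$, let
\[
H(x)=(1-2\alpha)|x|+\partial(Z)+\#\{uv\in E(F):x_u=x_v\ne0\}.
\]
This game is $\frac12$-dominant, and its degree and $b$ are bounded. Let
$z_v=\sum_{u\in Z}P_{uv}$. Switching $v\notin Z$ to $0$ lowers $H$ by at least
$2z_v-2\alpha$ plus the number of monochromatic edges at $v$.

Suppose that $F$ is far from $3$-colorable, and let $x\ne\zero$. If there is a
monochromatic edge outside $Z$, switching an endpoint gains at least
$1-2\alpha\ge\alpha$. Otherwise $|Z|\ge\delta n$, and the average of $z_v$ over
$v\notin Z$ is $\partial(Z)/(n-|Z|)\ge4\alpha$. Again some switch gains at least
$\alpha$. Hence $\Gamma^\circ_\alpha=0$, and Theorem \ref{thm:barrier} gives
$\trel\le e^{C\kappa}$ for $\beta\ge C_0\kappa/\alpha$.

Suppose instead that $x^*$ is a proper coloring of $F$, and let
$m=\lfloor\alpha n/2\rfloor$. If $|Z|=m$, then
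\[
H(x)-H(x^*)\ge\big[(1-\alpha/2)^2-(1-2\alpha)\big]m\ge\alpha m .
\]
The set $\Omega=\{|Z|<m\}$ contains $x^*$, so
$\cE(1_\Omega)\le3n\,4^ne^{-\beta\alpha m}\mu(\Omega)$. Also
$\mu(\Omega^c)\ge\mu(\zero)\ge4^{-n}$. For a large constant $\beta$ and all
large $n$, it follows that $\trel\ge e^n$.

\medskip\noindent\emph{Part (b).} Manurangsi \cite{Man} proved the following
under the exponential time hypothesis, for some constant $c'$. Given a graph
$F$ on $m$ vertices and an integer $K$, no polynomial time algorithm decides
whether $F$ has a $K$-clique, or whether every $K$ vertices span at most
$\delta\binom K2$ edges, where $\delta=m^{-1/(\log\log m)^{c'}}$. We may assume
$\delta^{-1/2}\le K<m$, since the other cases are trivial.

Let $k=\lceil8\delta K\rceil$. The graph $G$ has the vertices of $F$, which we
call \emph{terminals}. It joins each pair of terminals by $k$ paths of length
two, and by $K$ more such paths if the pair is an edge of $F$. The middle
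vertices, called \emph{connectors}, have field $0$. A terminal $v$ has field
$h_v=\deg_G(v)-kK\ge0$.

Let $\varphi(S)=\cut(S,V\setminus S)-\sum_{i\in S}h_i$. Then $\Gamma_*$ is the
maximum, over initial sets $B$, of the smallest rise of $\varphi$ above
$\varphi(B)$ that is needed to grow $B$ to $V$ one vertex at a time. Adding a
vertex with $j$ neighbors in $S$ changes $\varphi$ by $2-2j$ for a connector,
and by $kK-2j$ for a terminal.

Suppose that $F$ has a $K$-clique, and start from any $B$. Add each connector
as soon as it has a neighbor in the set. This never raises $\varphi$. Add the
missing clique vertices first. The $j$-th of them costs at most $kK-2K(j-1)$,
so the total rise is at most $k^2K$. Every other terminal then has at least
$kK$ neighbors in the set, and adding it lowers $\varphi$. Hence
$\Gamma_*\le k^2K$.

In the other case start from $B=\emptyset$. At some time the set contains
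exactly $r=\lceil K/2\rceil$ terminals. These span at most $\delta K^2/2$ edges
of $F$, so
\[
\varphi\ge kKr-kr(r-1)-\delta K^3\ge kK^2/4-\delta K^3\ge kK^2/8 .
\]
The ratio of the two bounds is $K/8k\ge\delta^{-1/2}/72$. Since $G$ has
$O(m^3)$ vertices, the claim follows for any $c>c'$. \hfill$\Box$

\end{document}
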